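\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Possible periods of the iterated map\\ for clarinet-like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a massless reed and frequency-independent losses, a clarinet is
described by a one-dimensional map depending on the blowing pressure
$\gamma$, the reed opening $\zeta\le1$ and the reflection coefficient
$\lambda\le1$. Its long-period regimes have so far been explored numerically.
In this article we determine, with proofs, which periods the map can have.
Regimes with 3 or 5 states never exist, whereas every other number of states
occurs as a stable regime. We give an explicit necessary and sufficient
condition on $(\zeta,\lambda)$ for the existence of odd regimes, and show
that they always involve negative flow. For the openings of real instruments,
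$\zeta\le1/2$, chaos is impossible: every transient converges to a regime with
1, 2 or 4 states. Finally, the infimum of the values of $\lambda$ that allow
chaos is exactly $1/2$.
\end{abstract}

\section{Introduction}

The periods of a continuous map of an interval are strongly constrained: one
cycle forces many others, in the universal order found by Sharkovsky
\cite{Shark}. The logistic family runs through the whole of this order
\cite{CE}. A family of maps coming from a physical model need not do so, and
the place where it stops measures how complicated the system can become.

For reed instruments, the reduction to a map goes back to McIntyre
\textit{et al.}\ \cite{MSW}. Maganza \textit{et al.}\ \cite{MCL} used it to
study period doubling; see also the review \cite{K95}. Taillard, Kergomard and
Lalo\"e \cite{TKL} then analyzed the map given by the usual flow characteristic
\cite{WB}. They obtained necessary conditions for beating and for negative
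flow. For $\zeta=0.8$ and $\lambda=0.95$ they found numerically a cascade of
doublings, chaos, and a period tripling that leads to 6 states. They noticed
the absence of a 3-state regime, and all the oscillating periodic regimes in
their table have an even number of states.

The analytical theory concerns the static and 2-state regimes. Their thresholds
were obtained by Dalmont \textit{et al.}\ \cite{DGKO} and by Taillard and
Kergomard \cite{TK}, who also delimited the region where the 2-state regime can
be unstable. More recently, Szwarcberg \textit{et al.}\ \cite{SCVJ} added
non-linear losses and scanned a grid of parameters for stable regimes with 3,
4, 6 and 8 states. Rigorous results on chaos exist for a related problem, the
wave equation with a van der Pol boundary condition \cite{CHZ}, but the map is
different. We know of no previous determination of the periods that the
clarinet map can have.

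The purpose of this article is to obtain it for all values of the parameters,
including the unstable cycles that a simulation does not show. The outcome is
summarized in Table \ref{tab}. No numerical iteration is used: the decimal
numbers below are bounds that can be checked by hand.

We recall the model in \S\ \ref{model} and establish the properties of the
iteration in \S\ \ref{prop}. Odd regimes are treated in \S\ \ref{odd}, and the
limits of the chaotic region in \S\ \ref{limits}. The longer calculations are
given in three appendices.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameters & Numbers of states, as $\gamma$ varies & Result\\ \hline
all $(\zeta,\lambda)$ & never 3 or 5 & 1\\ \hline
$(\zeta,\lambda)$ close to $(1,1)$ & all except 3 and 5 & 1\\ \hline
condition (\ref{O}) holds & 1, all even, all large odd & 2\\ \hline
condition (\ref{O}) fails & no odd number other than 1 & 2\\ \hline
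$\zeta\le1/2$ & at most 1, 2, 4 & 3\\ \hline
$\lambda\le1/2$ & at most 1, 2 & 4\\ \hline
\end{tabular}
\caption{Possible regimes. In the second and third rows, each number listed is
realized by a stable regime.}
\label{tab}
\end{table}

\section{The model}\label{model}

\subsection{Flow through the reed channel}

We use the dimensionless variables of \cite{TKL}. If $p$ is the mouthpiece
pressure and $X=\gamma-p$, the flow rate is
\begin{equation}
F(X)=\zeta\,\mathrm{sign}(X)(1-X)\sqrt{|X|}\quad(X\le1),\qquad
F(X)=0\quad(X\ge1).
\end{equation}
Throughout, $\gamma\ge0$, $0<\zeta\le1$ and $0<\lambda\le1$.

\subsection{Iteration}

Pressure and flow are the sum and the difference of two waves $p^+$ and $p^-$,
and the resonator imposes $p_n^-=-\lambda p_{n-1}^+$. We take as variable
$y=X+F(X)=\gamma-2p^-$, which is an increasing function of $X$. Writing
$u(y)=F(X)$ and $h(y)=X-F(X)=y-2u(y)$, we obtain the iteration
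\begin{equation}
T(y)=c-\lambda h(y),\qquad c=(1+\lambda)\gamma .
\end{equation}
This is the map of \cite{TKL} up to an affine change of variable; see also
\cite{TK}. With $Z=\sqrt{|X|}$,
\begin{equation}\label{par}
\begin{array}{lll}
y=Z^2+\zeta(Z-Z^3), & h=Z^2-\zeta(Z-Z^3) & (0\le y\le1),\\
y=-Z^2-\zeta(Z+Z^3), & h=-Z^2+\zeta(Z+Z^3) & (y\le0).
\end{array}
\end{equation}
The flow is negative for $y<0$. For $y\ge1$ the reed is closed and $h(y)=y$.
An $n$-state regime is a cycle of least period $n$, stable or not. It is called
odd if $n$ is odd and $n>1$. By chaos we mean positive topological entropy.

We use the following facts about continuous maps of a compact interval; see
\cite{Ruette} for a general account.
\begin{itemize}
\item A cycle whose period appears in the list
$3,5,7,\dots,6,10,14,\dots,8,4,2,1$ forces cycles of all the later periods
\cite{Shark}.
\item If there is no cycle of period 2, every orbit converges to a fixed point
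\cite{Coppel}.
\item The entropy is positive if and only if some period is not a power of 2.
\item A piecewise monotone map with slopes at least $s>1$ in absolute value has
entropy at least $\log s$ \cite{MS}.
\end{itemize}

\section{Properties of the iteration}\label{prop}

\subparagraph{Shape of the function}
We have $h'=(1-F')/(1+F')$. Since $F$ is concave on $[0,1]$, $h$ is convex and
$u$ is concave there, with $h'(0)=-1$ and $h'(1^-)=(1+\zeta)/(1-\zeta)$. On
$[0,\infty)$, $h$ has a minimum $-m$ (with $m=2A_\zeta$ in the notation of
\cite{TKL}). It is reached at $y_0=2Z_0^2+m$, where $\zeta(1-3Z_0^2)=2Z_0$.
From $m=\max_{Z\ge0}(\zeta Z-Z^2-\zeta Z^3)$ and
$u_{\max}=2\zeta/(3\sqrt3)$ we get
\begin{equation}\label{basic}
m\le\frac{5\zeta}{27},\quad m\le\frac{\zeta^2}{4},\quad Z_0\le\frac13,\quad
m<y_0\le\frac{11}{27},\quad 2u_{\max}<0.77\,\zeta .
\end{equation}
For $\zeta\le0.8$, the inequality $Z^3\ge0.27Z-0.054$ gives
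\begin{equation}\label{m08}
m/\zeta\le\max(0.73Z-1.25Z^2+0.054)<0.1606 .
\end{equation}

For $-m\le y<0$ we have $Z\le\zeta/4$, hence $F'\ge\zeta/(2Z)\ge2$. We also
have $Z+Z^2+Z^3\le5/27$, hence $Z<0.16$ and
$9h-5|y|\le\zeta(4Z+4Z^3-14Z^2)\le\zeta(4Z-13.36Z^2)<0.3\,\zeta$. Therefore
\begin{equation}\label{neg}
-1\le h'(y)\le-\tfrac13,\qquad 0<h(y)\le\tfrac59|y|+\tfrac{1}{30}\zeta
\qquad(-m\le y<0).
\end{equation}
So $T$ increases on $[-m,y_0]$ and decreases on $[y_0,\infty)$.

At $Z=0.95$ the flow is $0.092625\,\zeta>m/2$, and $u(y_0)=Z_0^2+m>m/2$. By
concavity,
\begin{equation}\label{dag}
2u(y)>m\quad\text{for }y_0\le y\le y^\dagger,
\end{equation}
where $y^\dagger=0.9025+0.092625\,\zeta>0.995\,\zeta+0.9(1-\zeta)$.

We write $y_k=T^k(y_0)$, so that $y_1=c+\lambda m$ and
\begin{equation}\label{y2}
y_2=(1-\lambda)c-\lambda^2m+2\lambda u(y_1)\ge-m .
\end{equation}
The beating limit $\gamma_b$ of \cite{TKL} is the pressure at which $y_1=1$,
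that is, $c=c_b=1-\lambda m$. When $y_1>y_0$, the decreasing branch has a
unique fixed point $y^*$.

\subparagraph{Domain of iteration}
We have $|h(y)|<|y|$ for $y<0$, and $-m\le h(y)\le y$ for $y\ge0$. Hence every
interval $[-R,c+\lambda R]$ with $R\ge m$ is invariant.

Let $a$ and $b$ be the smallest and largest states of a cycle, and suppose that
$a<-m$. Then $b<c+\lambda|a|$. A negative antecedent of $a$ in the cycle would
give $a>c-\lambda|a|\ge a$, and a non-negative one would give
$a\ge c-\lambda b>(1-\lambda)c-\lambda^2|a|\ge a$. Both are absurd, so all
cycles lie in $[-m,y_1]$.

A cycle with more than two states must meet both monotone branches. Its states
below $y_0$ have images at least $T(a)>a$, so $a=T(b)$, and
\begin{equation}\label{core}
y_2\le a<y_0<y^*<b\le y_1 .
\end{equation}
If $h(a)\le h(y^*)$, then $T$ sends $[a,y^*]$ to the right of $y^*$. The
states then alternate on the two sides of $y^*$, and the period is even.
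Consequently
\begin{equation}\label{oddnec}
h(a)>h(y^*)\quad\text{for every odd regime.}
\end{equation}

\subparagraph{Negative flow}
This inequality is very restrictive.

\medskip\noindent\textbf{Property I.} \textit{Suppose that
$y_2\le a<y_0<y_1$ and $h(a)>h(y^*)$. Then $a<0$, $y_1>y^\dagger$,
$\lambda>0.84$ and $\zeta>0.8$.}\medskip

Assume first that $h(y^*)=-(1-\tau)m$ with $0<\tau\le1$, so that
$y_1=y^*+\lambda\tau m$. Let $y_+\ge y^*$ be the positive zero of $h$. Since
$y_+=2u(y_+)<0.77$, we have $y_++m<y^\dagger$, and (\ref{dag}) gives
$h(y_++m)<y_+$. By convexity,
\[
y^*-y_2\le h(y^*+\tau m)-h(y^*)\le\tau\,[h(y_++m)-h(y_+)]<\tau y_+ .
\]
Convexity also shows that $h\le h(y^*)$ at the two points $(1-\tau)y_0$ and
$(1-\tau)y_0+\tau y_+$. The second point is therefore at most $y^*$, so
$y_2>(1-\tau)y_0$. This gives $h(a)\le h(y^*)$, contrary to the hypothesis.

Hence $h(a)>h(y^*)>0$, and $y_2\le a<0$. By (\ref{y2}), $2u(y_1)<m$, so
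$y_1>y^\dagger$. Next, $0>y_2\ge(1-\lambda)y_1-\lambda m$ gives
$1/\lambda<1+m/y^\dagger<1.187$. Finally, by (\ref{neg}),
\[
y^\dagger<y_1\le y^*+h(y^*)+m=2h(y^*)+2u(y^*)+m
<\tfrac{19}{9}m+\tfrac1{15}\zeta+0.77\,\zeta .
\]
If $\zeta\le0.8$, the last expression is less than $1.18\,\zeta<y^\dagger$ by
(\ref{m08}), which is impossible.

\subparagraph{Periodicity windows}
When $y_2<y_0<y_1$, let $b_0=y_0$, and let $b_j$ be the antecedent of $b_{j-1}$
on the decreasing branch. Then
\begin{equation}
b_0<b_2<b_4<\dots<y^*<\dots<b_3<b_1<y_1 .
\end{equation}
The next property is a form of the classical continuity argument for
superstable cycles \cite{CE}.

\medskip\noindent\textbf{Property II.} \textit{Suppose that, at $\gamma_b$, we
have $y_2<y_0$ and $y_3<b_j$ for some $j\ge1$. Then stable regimes with $1$,
$2$ and $j+3$ states exist, each on an interval of pressures below
$\gamma_b$.}\medskip

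At $c_0=y_0-\lambda m>0$ the point $y_0$ is fixed. Slightly above $c_0$ we have
$y_2>y_0$, because $T'(y_0)=0$. Let $c'$ be the largest $c<c_b$ for which
$y_2=y_0$. At $c'$ the point $y_0$ has period 2, and on $(c',c_b]$ we have
$y_2<y_0<y_1$.

As $c$ decreases to $c'$, $y_4-y_2=O((y_0-y_2)^2)$. Thus $y_4<y_0$, which means
$y_3>b_1\ge b_j$. By continuity, $y_3=b_j$ for some $c\in(c',c_b)$. The point
$y_0$ is then periodic, and its least period is $j+3$ because
$y_1,y_2,b_j,\dots,b_1$ all differ from $y_0$. The three cycles obtained have
multiplier zero and lie in $y<1$, where $T$ is continuously differentiable.
They therefore persist, and remain stable, for nearby parameters.

\section{Odd regimes}\label{odd}

\subsection{Possible numbers of states}

\noindent\textbf{Result 1.} \textit{For no value of $(\gamma,\zeta,\lambda)$ is
there a 3-state or a 5-state regime. If $(\zeta,\lambda)$ is close enough to
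$(1,1)$, then for every other $n\ge1$ a stable $n$-state regime exists on an
interval of pressures.}\medskip

(i) We first exclude period 5, which by Sharkovsky's theorem also excludes
period 3. Let $a$ be the smallest state of a 5-state regime, and put
$a_k=T^k(a)$. By (\ref{core}), (\ref{oddnec}) and Property I, we have $a<0$,
$a_1<y^*$, and $a_4>y_0$ is the largest state. The idea is that the negative
flow at $a$ requires $h(a_3)$ to be sufficiently negative, and that three steps
from $a$ cannot achieve this.

Put $v=-h(a_3)$. Then $a_4=c+\lambda v$ and
\[
a=(1-\lambda)c-\lambda^2v+2\lambda u(a_4).
\]
It follows that $|a|\le v\le m$, $a_3>0$ and $2u(a_4)<m$. By (\ref{dag}),
$a_4>y^\dagger$. Define
\[
w=v/\zeta\in(0,5/27],\qquad \eta=\tfrac59w+0.8034<0.9063 .
\]

If $a_2\ge a_1$, then $a_2-a_1=\lambda[h(a)-h(a_1)]\le h(a)-h(a_1)$, so
$a_2\le h(a)+2u(a_1)$. Otherwise $a_2<y^*<h(a)+2u(y^*)$. In both cases, by
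(\ref{basic}) and (\ref{neg}),
\begin{equation}\label{a2}
a_2\le h(a)+2u_{\max}\le\zeta\eta .
\end{equation}

Let $h_1$ be the function $h$ for $\zeta=1$. At $Z=0.77$, Eq.\ (\ref{par})
gives $h_1(0.906367)=0.279433$. The value $X$ that corresponds to $y=\eta$ for
$\zeta=1$ is therefore less than $0.6$. For the actual $\zeta$, the same $X$
corresponds to a point $\bar y$ with
\[
\bar y=\zeta\eta+(1-\zeta)X,\qquad h(\bar y)=\zeta h_1(\eta)+(1-\zeta)X .
\]
By (\ref{a2}), $a\le a_2\le\bar y$ and
$h(\bar y)\ge\bar y-2u_{\max}\ge h(a)>0$. Since $h$ first decreases and then
increases, $h(a_2)\le h(\bar y)$. Using $c\ge a_4-v$ and the lower bound on
$y^\dagger$, we get
\begin{equation}\label{a3}
a_3\ge a_4-v-h(\bar y)>\zeta\,[0.995-w-h_1(\eta)] .
\end{equation}

On the other hand, the tangent to $F$ at $X=1/4$ gives
$F(X)\le5\zeta/16+X/4$ for $X\ge0$. Equivalently,
$h(y)\ge0.6\,y-0.5\,\zeta$ for $y\ge0$. Applying this at $a_3$ and using
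(\ref{a3}), we obtain
\begin{equation}\label{contra}
h_1(\eta)>\tfrac23w+0.16 .
\end{equation}
The left side is a convex function of $w$. At $w=0$ it is less than
$h_1(22/27)=2/27<0.16$. At $w=5/27$ it is less than $0.28$, while the right
side exceeds $0.283$. So (\ref{contra}) fails on the whole interval, and there
is no 5-state regime.

(ii) Appendix \ref{appA} shows that $y_2<0$ and $y_3<b_4$ at $\gamma_b$ when
$\zeta=\lambda=1$. These inequalities persist for nearby $(\zeta,\lambda)$.
Since $b_4\le b_j$ for $j=1$ and for all $j\ge3$, Property II gives stable
regimes with $1,2,4,6,7,8,\dots$ states.

\subsection{Condition of existence}

Whether an instrument has odd regimes can be decided at the single pressure
$\gamma_b$. At this pressure,
\[
y_2=1-\lambda(1+m),\qquad y_3=1-\lambda\,[m+h(y_2)] .
\]

\noindent\textbf{Result 2.} \textit{For given $(\zeta,\lambda)$, an odd regime
exists for some $\gamma$ if and only if, at $\gamma_b$,}
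\begin{equation}\label{O}
y_2<0\quad\text{and}\quad h(y_3)<h(y_2).
\end{equation}
\textit{In that case a stable $n$-state regime exists, on some interval of
pressures, for every even $n$ and every sufficiently large odd $n$. Condition
(\ref{O}) requires $\zeta>0.8$ and $\lambda>0.84$. Every odd regime contains a
state with negative flow.}\medskip

The last assertion follows from (\ref{oddnec}) and Property I. Suppose that
$y_2<0$ at $\gamma_b$. Then $y_3>0.67>y_0$ by (\ref{basic}) and (\ref{neg}).
Since $T(y_3)-y_3=\lambda[h(y_2)-h(y_3)]$, we have
\begin{equation}\label{equiv}
h(y_3)<h(y_2)\iff y_3<y^*\iff h(y_2)>h(y^*).
\end{equation}
Property I with $a=y_2$ then gives the bounds on $\zeta$ and $\lambda$.

(i) Suppose that an odd regime exists for some $c$. Then $y_2\le a<0$, and
$D=h(y_2)-h(y^*)$ is positive. We move $c$ towards $c_b$, and show that $y_2$
and $D$ keep their signs.

If $c>c_b$, then $y_2=(1-\lambda)c-\lambda^2m$. Lowering $c$ does not increase
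$y_2$ and decreases $y^*$, so it increases $D$.

If $c<c_b$, then $y^\dagger<y_1<1$ along the way. For $Z>0.95$ and $\zeta>0.8$
we have $F'<-0.718$, so $h'(y_1)>6$ and $dy_2/dc=1-\lambda h'(y_1)<-4$. By
(\ref{neg}),
\[
\frac{dD}{dc}>\frac43-\frac{h'(y^*)}{1+\lambda h'(y^*)}
>\frac43-\frac1\lambda>0 .
\]
In both cases (\ref{O}) follows from (\ref{equiv}).

(ii) Suppose that (\ref{O}) holds, and take $c=c_b$. Then $y_3<y^*<b_j$ for
all odd $j$. The increasing sequence $b_{2j}$ converges to a fixed point of
$T^2$ in $(y_0,y^*]$. We show in Appendix \ref{appB} that no 2-state regime
lies in $(y_0,1)$, so the limit is $y^*$. Thus $y_3<b_j$ also for all large
even $j$, and Property II completes the proof.

\subsection{Two examples; period tripling}

For $\zeta=1$ and $\lambda=0.9$, condition (\ref{O}) holds (Appendix
\ref{appA}). Odd regimes are therefore compatible with ordinary losses.

For the values $\zeta=0.8$, $\lambda=0.95$ of \cite{TKL}, Result 2 excludes odd
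regimes at every pressure, which explains why only even ones were seen.
Appendix \ref{appA} shows that $y_2<0$ and $y_3<b_3$ at $\gamma_b$. By Property
II, a stable 6-state regime exists on an interval of pressures. On this
interval the periods are exactly 1 and all the even numbers, and the entropy is
positive. This proves the period tripling observed in \cite{TKL}.

\section{Limits of the chaotic region}\label{limits}

\subsection{Usual reed openings}

For real clarinets, $\zeta$ typically lies between $0.1$ and $0.5$
\cite{TKL,TK}. In this range the cascade stops almost at once.

\medskip\noindent\textbf{Result 3.} \textit{Let $\zeta\le1/2$. For all $\gamma$
and $\lambda$, every orbit converges to a regime with 1, 2 or 4 states, and the
entropy is zero. For each such $\zeta$, a 4-state regime exists for some
$\gamma$ and $\lambda$.}\medskip

Any period other than 1, 2 and 4 forces period 8, and we show in Appendix
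\ref{appC} that period 8 is impossible. Thus $T^4$ has no cycle of period 2,
and Coppel's theorem gives the convergence.

For the last assertion, take $\lambda=1$ and $\gamma=1/2$. For $0<y\le y_0$ we
have $T^2(y)=h(y)<0$ and $T^4(y)=1-h(1-h(h(y)))$. As $y\to0^+$,
$T^4(y)/y\to(1+\zeta)/(1-\zeta)>1$. At the other end,
$T^4(y_0)\le3h(-m)<0.51\,\zeta^2<y_0$ by (\ref{sc}). So $T^4$ has a fixed point
in $(0,y_0)$, and its period is 4.

\subsection{Strong losses}

\noindent\textbf{Result 4.} \textit{If $\lambda\le(1-y_0)/(1+m)$, and in
particular if $\lambda\le1/2$, every orbit converges to a regime with 1 or 2
states, whatever $\gamma$. The constant $1/2$ is optimal: for $\zeta=1$ and
$\gamma=\gamma_b$, the map is chaotic for all $\lambda>1/2$ close enough to
$1/2$.}\medskip

(i) By (\ref{core}), a regime with more than two states requires
$c>c_0=y_0-\lambda m$ and $y_2<y_0$. On $[c_0,c_b]$, the function
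$y_2=c-\lambda h(c+\lambda m)$ is concave in $c$, and its end values are $y_0$
and $1-\lambda(1+m)\ge y_0$. Beyond $c_b$ it is non-decreasing. So $y_2\ge y_0$
for all $c\ge c_0$, and Coppel's theorem applies to $T^2$. By (\ref{basic}),
$(1-y_0)/(1+m)\ge1/2$.

(ii) Take $\zeta=1$ and $c=c_b$. Then
$\delta=y_0-y_2=\frac{32}{27}(\lambda-\frac12)$. For $y$ near $y_0$, let $Z$
and $Z'$ correspond to $y$ and $T(y)$. Eq.\ (\ref{par}) gives
\[
(1-Z')\sqrt{1+Z'}=\sqrt\lambda\,\bigl|Z-\tfrac13\bigr|\sqrt{Z+\tfrac53},
\qquad T^2(y)=y_2+\lambda(1-Z')(1+Z')^2 .
\]
So $T^2$ is smooth in $(y,\lambda)$ on each side of $y_0$. Since $dy/dZ=4/3$ at
$y_0$, it has a corner there, with slopes $\pm3\lambda^{3/2}$. For
$\lambda=1/2$ this is $\pm3/\sqrt8$, and $3/\sqrt8>1.06$.

For small $\delta>0$, the absolute slope therefore lies between $1.05$ and $2$
on $I=[y_0-\delta,y_0+\delta]$. Hence $T^2(I)\subset[y_2,y_2+2\delta]=I$, and
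the entropy of $T$ is at least $\frac12\log1.05$. This chaos is not merely a
transient, since $I$ is invariant under $T^2$ and contains no stable cycle.

For comparison, the scan of \cite{SCVJ}, limited to $\zeta\le0.99$, found no
long-period regime below $\lambda\simeq0.56$ when the losses are linear. (The
loss parameter of that work is the square root of ours.)

\section{Conclusion}

The clarinet map runs through Sharkovsky's order as far as period 7, and no
further. The 3-state regime displayed in \cite{SCVJ} for an extended model
therefore depends on the non-linear losses included there. Odd regimes require
negative flow and a wide reed opening. For usual openings the model allows at
most two period doublings starting from the static regime, so any more
complicated behavior at such openings must come from effects that it neglects.

Two questions remain. The smallest opening that allows chaos is only located
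here between $0.5$ and $0.8$. We have also not estimated the widths of the odd
windows or their basins of attraction, which would matter in an experiment.

\begin{center}APPENDICES\end{center}
\appendix

\section{Position of the third iterate}\label{appA}

Here $c=c_b$, and $\lambda h(b_{j+1})=c-b_j$. We use the monotonicity of $h$
and the following exact values, obtained from (\ref{par}). A star marks the
branch $y<0$.
\begin{center}
\begin{tabular}{|l|r|r||l|r|r|}
\hline
\multicolumn{3}{|c||}{$\zeta=1$}&\multicolumn{3}{c|}{$\zeta=0.8$}\\ \hline
$Z$&$y$&$h$&$Z$&$y$&$h$\\ \hline
$0.15^*$&$-0.175875$&$0.130875$&$0.08^*$&$-0.0708096$&$0.0580096$\\
$0.06^*$&$-0.063816$&$0.056616$&$0.3$&$0.3084$&$-0.1284$\\
$0.48$&$0.599808$&$-0.139008$&$0.53$&$0.5857984$&$-0.0239984$\\
$0.55$&$0.686125$&$-0.081125$&$0.75$&$0.825$&$0.3$\\
$0.64$&$0.787456$&$0.031744$&$0.85$&$0.9112$&$0.5338$\\
$0.75$&$0.890625$&$0.234375$&&&\\
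$5/6$&$205/216$&$95/216$&&&\\ \hline
\end{tabular}
\end{center}

\subparagraph{Case $\zeta=1$, $\lambda=1$}
Here $c=22/27$, $y_0=11/27$ and $y_2=-5/27$. We find successively
\[
\begin{array}{ll}
h(b_1)=11/27\ \Rightarrow\ b_1<0.9491, & h(b_2)>-0.1343\ \Rightarrow\ b_2>0.5998,\\
h(b_3)<0.2151\ \Rightarrow\ b_3<0.8907, & h(b_4)>-0.0759\ \Rightarrow\ b_4>0.686 .
\end{array}
\]
Since $h(y_2)>0.1308$, we have $y_3<0.6841<b_4$.

\subparagraph{Case $\zeta=1$, $\lambda=0.9$}
Here $c=5/6$ and $y_2=-1/15$, so $h(y_2)>0.056$. Then $y_0<y_3<0.783$ and
$h(y_3)<0.032$, which proves (\ref{O}).

\subparagraph{Case $\zeta=0.8$, $\lambda=0.95$}
The table and (\ref{m08}) give $0.1284\le m<0.1285$, so $0.8779<c<0.8781$.
Also $Z_0<0.3$, so $y_0<0.3084$. Then
\[
\begin{array}{l}
\lambda h(b_1)>0.5695\ \Rightarrow\ b_1>0.9112,\qquad
\lambda h(b_2)<-0.0331\ \Rightarrow\ b_2<0.5858,\\
\lambda h(b_3)>0.2921\ \Rightarrow\ b_3>0.825 .
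\end{array}
\]
Since $y_2<-0.0719$, we have $h(y_2)>0.058$ and $y_3<0.823<b_3$.

\section{Two-state regimes at the beating limit}\label{appB}

Assume (\ref{O}) and $c=c_b$. Then $\zeta>0.8$, which gives $Z_0>0.295$.
Moreover $1-\lambda<\lambda m$, so
\[
\beta_1=\frac{1-\lambda}{\zeta(1+\lambda)}<\frac{m}{2\zeta}<0.1 .
\]
Suppose that $y_0<y<y'<1$ form a 2-state regime. Let $Z<Z'$ correspond to $y$
and $y'$, and put $\Sigma=Z+Z'$. The equation $y'-y=\lambda[h(y')-h(y)]$
becomes the known relation \cite{DGKO,TK}
\[
Z^2+ZZ'+Z'^2=1+\beta_1\Sigma .
\]
The left side lies between $\frac34\Sigma^2$ and $3Z'^2$. Hence $\Sigma<1.225$
and $Z'>0.57$.

The equation $1-y'=\lambda[h(y)+m]$ factorizes as
\[
(1-Z'^2)(1-\zeta Z')=\lambda(Z-Z_0)^2(1+\zeta Z+2\zeta Z_0).
\]
It implies $(1-Z')^2(1+Z')\le(Z-Z_0)^2(\frac53+Z')$, so
$1-Z'\le1.2\,(Z-Z_0)$. Therefore
\[
\Sigma\ge1+1.2Z_0-0.2Z\ge1.354-0.1\,\Sigma .
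\]
This gives $\Sigma>1.23$, a contradiction.

\section{Absence of 8-state regimes for $\zeta\le1/2$}\label{appC}

\subsection{The second iterate}

Suppose that an 8-state regime exists. By (\ref{core}) and Property I,
$h(y_2)\le h(y^*)$. So $T$ sends $J=[y_2,y^*]$ into $[y^*,y_1]$ and back, and
$S=T^2$ has a cycle $q_1<q_2<q_3<q_4$ of period 4 in $J$. Since $0\le h'\le3$
on $[y^*,y_1]$,
\begin{equation}\label{lip}
0\le S(y)-S(y')\le3\,[h(y)-h(y')]\qquad
\text{if }y,y'\in J\text{ and }h(y)\ge h(y').
\end{equation}
In particular $S$ decreases down to $S(y_0)=y_2$ and then increases.

We need a sharper bound on $S(y)-y_2$. Let $X\le X_1$ correspond to $T(y)$ and
$y_1$, and put $d=X_1-X$ and $U=F(X)-F(X_1)$. Then
\[
d-U=\lambda[h(y)+m],\qquad S(y)-y_2=\lambda(d+U).
\]
We have $-F'(x)\le\zeta x$ on $(0,1)$, because $3Z^2-1\le2Z^3$, and $F'=0$
beyond 1. For $0\le t\le1$, write $x\le(1-t)+(x-1+t)_+$ and integrate. This
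gives $U\le\mu d+\zeta t^2/2$, where $\mu=\zeta(1-t)$. We choose
$t=2\zeta^2/3$, so that $\mu\le5/12$ and $\zeta t^2\le\zeta^2/18$. Eliminating
$d$ and $U$, we obtain
\begin{equation}\label{fine}
S(y)-y_2\le L\,[h(y)+m]+\tfrac{2}{21}\zeta^2,\qquad
L=\frac{1+\mu}{1-\mu}\le\frac{17}{7}.
\end{equation}

\subsection{Scaled variables}

From now on $y$, $h$, $m$ and $S$ are measured in units of $\epsilon=\zeta^2$,
and $z=Z/\zeta$. Then
\[
\begin{array}{lll}
y=z^2+z-\epsilon z^3, & h=z^2-z+\epsilon z^3 & (y\ge0),\\
y=-z-z^2-\epsilon z^3, & h=z-z^2+\epsilon z^3 & (y\le0).
\end{array}
\]
The turning point satisfies $2z_0+3\epsilon z_0^2=1$, so $0.43<z_0<1/2$. We
have $y_0=(2z_0+5z_0^2)/3$ and $m=(2z_0-z_0^2)/3$. Hence
\begin{equation}\label{sc}
\begin{array}{l}
0.594<y_0<0.75,\qquad m<1/4,\qquad 3m-y_0<0.081,\\
z<0.21\ \text{ and }\ h<0.17\quad\text{for }-m\le y\le0 .
\end{array}
\end{equation}

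\subparagraph{Bound on the slope}
For $y>0$, $h''=4(1+3\epsilon z^2)/(1+2z-3\epsilon z^2)^3$. At $z_0$ this
equals $(1-z_0)/(8z_0^3)<0.9$. It decreases for $z_0\le z\le0.6$, since its
logarithmic derivative is at most $0.9-1.5$. This range covers
$y_0\le y\le0.8$. Therefore
\begin{equation}\label{slope}
\begin{array}{ll}
h'(y)\le0.9\,(y-y_0)_+ & (-m\le y\le0.8),\\
h(y)+m\le0.45\,(y-y_0)^2 & (y_0\le y\le0.8).
\end{array}
\end{equation}

\subparagraph{Bound on $S$}
As a maximum of affine functions, $m$ is convex in $\epsilon$. It equals $1/4$
at $\epsilon=0$, and is less than $0.2255$ at $\epsilon=1/4$, where
$z_0<0.431$. So $m\le1/4-0.098\,\zeta^2$. The logarithmic derivative of this
bound with respect to $\zeta$ exceeds $-0.44$, while that of $L$ is at least
$2(1-2\zeta^2)\ge1$. Their product is thus largest at $\zeta=1/2$, and
$Lm+2/21<0.643$.

For $y\in J$ with $y\le0$, we use $y_2\le y$ and $\epsilon z^3\le0.0525z^2$ in
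(\ref{fine}):
\begin{equation}\label{B}
S(y)\le y+\tfrac{17}{7}h(y)+0.643\le B(z)=0.643+1.43z-3.35z^2<0.8 .
\end{equation}
The function $B$ is increasing and concave on $[0,0.21]$. For $y\in J$ with
$0\le y\le y_0$, Eq.\ (\ref{lip}) and the convexity of $h$ give
\begin{equation}\label{pos}
S(y)\le y+3[h(y)+m]\le\max(3m,y_0)<0.8 .
\end{equation}

\subsection{The two orderings of the cycle}

The cycle meets both branches of $S$, so $q_1<y_0<q_4$. The largest image is
that of an extreme point, so $S(q_1)=q_4$. Hence $q_4<0.8$ and
$q_4-y_0<0.206$. Two orderings are possible.

\subparagraph{If $q_1\to q_4\to q_3\to q_2\to q_1$}
Since $S(q_3)>S(q_2)$, we have $q_3>y_0$. By (\ref{lip}) and (\ref{slope}),
\[
y_0-q_1<S(q_4)-S(q_2)\le3[h(q_4)+m]<0.28\,(q_4-y_0).
\]
But $q_4-q_1\le S(q_1)-y_2\le3[h(q_1)+m]\le3(y_0-q_1)$, so
$q_4-y_0\le2(y_0-q_1)$. These two inequalities are incompatible.

\subparagraph{If $q_1\to q_4\to q_2\to q_3\to q_1$}
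Since $S(q_2)>S(q_3)$, we have $q_2<y_0$. Define the mean slopes
\[
\sigma=\frac{h(q_1)-h(q_2)}{q_2-q_1}\le1,\qquad
\sigma'=\frac{h(q_4)-h(q_3)}{q_4-q_3}.
\]
By (\ref{lip}), $q_4-q_3\le3\sigma(q_2-q_1)$ and $q_2-q_1\le3\sigma'(q_4-q_3)$.
Thus
\begin{equation}\label{nine}
9\sigma\sigma'\ge1 .
\end{equation}
Let $z_i$ correspond to $q_i$. We show that (\ref{nine}) fails in each of three
cases.
\begin{itemize}
\item If $q_1\ge0$, then $q_4-y_0<0.081$ by (\ref{pos}) and (\ref{sc}). So
$\sigma'<0.073<1/9$.
\item If $q_1<0<q_2$, then
$z_1<q_2-q_1\le3[h(q_4)+m]\le1.35\times0.206^2<0.058$. So
$q_4\le B(0.058)<0.715$, and $\sigma'<0.9\times0.121<1/9$.
\item If $q_2\le0$, put $s=(z_1+z_2)/2$ and
$r=\epsilon(z_1^2+z_1z_2+z_2^2)\le s^2$. Then
\[
\sigma=\frac{1-2s+r}{1+2s+r}\le\Bigl(\frac{1-s}{1+s}\Bigr)^2\le\frac1{1+4s}.
\]
By (\ref{slope}), $\sigma'$ is at most the mean of the non-decreasing function
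$0.9(y-0.594)_+$ between $q_3$ and $q_4$. Now $q_3\le B(z_2)$ and
$q_4\le B(z_1)$, and both bounds exceed $0.594$. The concavity of $B$ then
gives $\sigma'\le0.9\,[B(s)-0.594]$. So (\ref{nine}) would imply
\[
27.135\,s^2-7.583\,s+0.6031\le0 ,
\]
which is impossible because the discriminant is negative.
\end{itemize}
Hence $S$ has no cycle of period 4, and $T$ has no 8-state regime.

\end{document}
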